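\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\di}{\operatorname{diag}}

\title{Uniqueness for Integrable Systems on a Semi-Strip\\ without Weyl Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short self-contained proofs are given for two theorems of A.L.~Sakhnovich, by which a
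solution on a semi-strip is determined by its initial values alone. The first theorem
concerns the matrix defocusing nonlinear Schr\"odinger equation with quasi-analytic
boundary values. Its proof is reduced to one commutator identity and one induction, and the
assumption that the solution is bounded is removed. The second theorem concerns the $N$-wave
equation and is obtained, without boundedness or spectral assumptions, by integration along
characteristics.

\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 35Q55; 35A02; 35B60; 35Q60
\end{abstract}

\section{Introduction}\label{Intro}

The inverse spectral transform for an integrable equation on a half-line usually takes as its
input more boundary values than can be prescribed independently (see, e.g.,
\cite{BoFo, SaSaR}). It is therefore natural to ask when a part of the initial-boundary data
fixes the rest. A.L.~Sakhnovich studied this question in \cite{Sa14b, Sa16}, see also the
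survey \cite{SaSur}. In \cite{Sa16} he found two situations in which the initial condition
alone fixes the solution on the semi-strip
\begin{equation}\label{strip}
\cD=[0,\infty)\times[0,a), \qquad 0<a\leq\infty .
\end{equation}
The purpose of this paper is to prove both results in a simpler way.

The main one, \cite[Theorem~3.5]{Sa16}, deals with $m_1\times m_2$ matrix solutions $v(x,t)$
of the defocusing nonlinear Schr\"odinger (dNLS) equation $2v_t=\I(v_{xx}-2vv^*v)$, which we
write as
\begin{equation}\label{NLS}
Pv=2vv^*v, \qquad P:=2\I\p_t+\p_x^2 .
\end{equation}
The solution is assumed to be smooth in $x$ at the corner of $\cD$, to have quasi-analytic
boundary values $v(0,t)$ and $v_x(0,t)$, and to satisfy
\begin{equation}\label{bound}
\sup\{|v(x,t)|\colon x\geq0,\ 0\leq t\leq T\}<\infty \qquad\text{for each } T<a .
\end{equation}
The proof in \cite{Sa16} first computes the Taylor coefficients of the boundary values by an
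induction on mixed derivatives. It then relies on four earlier results: the direct Weyl theory
of Dirac systems with rectangular potentials \cite{FKRS}, a factorization formula for
fundamental solutions \cite{SaAF}, the evolution law of the Weyl function \cite{Sa14b}, and
the solution of the inverse spectral problem \cite{Sa14}.

We need none of these results, because we work with the difference $w$ of two solutions.
Integrating the equation in $t$ shows that $w(0,t)$ and $w_x(0,t)$ vanish to infinite order at
$t=0$, so that they vanish identically. A weighted $L^2$ inequality, which follows from the
relation $[\p_t,t]=1$, then gives $w=0$. The argument takes place on compact subsets of $\cD$,
and so \eqref{bound} can be dropped.

The second result, \cite[Theorem~4.2]{Sa16}, deals with the nonlinear optics ($N$-wave) equation
\begin{equation}\label{NW}
[D,\vr_t]-[\wh D,\vr_x]=[D,\vr][\wh D,\vr]-[\wh D,\vr][D,\vr]
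\end{equation}
for an $m\times m$ matrix function $\vr(x,t)$, where
\begin{equation}\label{order}
D=\di\{d_1,\dots,d_m\},\quad \wh D=\di\{\wh d_1,\dots,\wh d_m\},\qquad
d_1>\dots>d_m,\quad \wh d_1>\dots>\wh d_m .
\end{equation}
Under this ordering every characteristic, followed backward in time, moves away from the
boundary $x=0$, and uniqueness follows from Gronwall's inequality.

Our tools are classical. Proving uniqueness by exponentially weighted inequalities is
Carleman's method \cite{Car}; for constant leading coefficients and convex surfaces it was
developed by Nirenberg \cite{Nir}. The inequality that we use is a very special case of the
identity of Tr\`eves \cite{Tre} (see also \cite[Lemma~17.2.2]{Hor}), which was applied to
Schr\"odinger type equations by Huang \cite{Hua}. What we contribute is the reduction of the
theorems of \cite{Sa16} to these tools, in a form where everything can be proved in a few lines.

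Section~\ref{Prel} contains the weighted inequality and its consequence for the linear problem.
The dNLS equation is treated in Section~\ref{Quasi} and the $N$-wave equation in
Section~\ref{Wave}.

Throughout, $|\cdot|$ is the Hilbert--Schmidt norm of a matrix,
$\|g\|^2=\int_{\BR^2}|g|^2\,dx\,dt$, and $[A,B]=AB-BA$. Derivatives at boundary points are
one-sided. A matrix function $w$ is called \emph{regular} on a set if $w$, $w_t$, $w_x$ and
$w_{xx}$ exist and are continuous there.

\section{Preliminaries}\label{Prel}

\subsection{A weighted inequality for the Schr\"odinger operator}

Given $c>0$ and $T\in\BR$, we put
\begin{equation}\label{psi}
\psi(x,t)=c(T-t)^2-x-2 .
\end{equation}

\begin{Proposition}\label{PnW}
If $g$ is regular on $\BR^2$ and has compact support, then
\begin{equation}\label{Carl}
4\sqrt{c\tau}\,\big\|\E^{\tau\psi}g\big\|\leq\big\|\E^{\tau\psi}Pg\big\|
\qquad\text{for all } \tau>0 .
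\end{equation}
\end{Proposition}

\begin{proof}
Mollifications of $g$ converge uniformly to $g$, together with the derivatives $\p_t$ and
$\p_x^2$, and their supports stay in a fixed compact set. So we may assume that $g$ is
infinitely differentiable. The operator $A=\E^{\tau\psi}P\E^{-\tau\psi}$ and its formal adjoint
are
\[
A=2\I(\p_t-\tau\psi_t)+(\p_x+\tau)^2, \qquad A^*=2\I(\p_t+\tau\psi_t)+(\p_x-\tau)^2 .
\]
Since $\psi_t$ does not depend on $x$, only the first summands fail to commute, and
\[
A^*A-AA^*=-4\,[\p_t+\tau\psi_t,\ \p_t-\tau\psi_t]=8\tau\psi_{tt}=16c\tau .
\]
Hence $\|Au\|^2=\|A^*u\|^2+16c\tau\|u\|^2$ for $u=\E^{\tau\psi}g$. Omitting the term
$\|A^*u\|^2$, we get \eqref{Carl}.
\end{proof}

\subsection{The linear problem with zero initial and boundary values}

\begin{Proposition}\label{PnZ}
Let $w$ be regular on $\cD$, and assume that on each compact subset of $\cD$ we have
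\begin{equation}\label{ineq}
|Pw|\leq K|w|
\end{equation}
with a constant $K$ depending on the subset. If
\begin{equation}\label{zero}
w(x,0)=0 \quad (x\geq 0), \qquad w(0,t)=w_x(0,t)=0 \quad (0\leq t<a),
\end{equation}
then $w\equiv0$.
\end{Proposition}

\begin{proof}
By \eqref{zero}, we have $w=w_x=w_{xx}=0$ for $t=0$ and $w=w_x=w_t=0$ for $x=0$. By
\eqref{ineq}, the remaining derivative ($w_t$ or $w_{xx}$, respectively) vanishes there as well.
Thus $w$, extended by zero, is regular on the whole half-plane $t<a$.

Fix $T\in(0,a)$, $c>0$ and a smooth function $\chi$ such that $\chi(s)=0$ for $s\leq-1$ and
$\chi(s)=1$ for $s\geq0$. With $\psi$ from \eqref{psi}, set
\[
g=\chi(\psi)w, \qquad h=Pg-\chi(\psi)Pw \qquad\text{for } t<T,
\]
and $g=h=0$ for $t\geq T$. Both functions vanish outside the compact set
\[
\Omega=\{(x,t)\colon x\geq0,\ 0\leq t\leq T,\ x+1\leq c(T-t)^2\}\subset\cD ,
\]
which does not meet the line $t=T$. So $g$ is regular on $\BR^2$ and $h$ is continuous.
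Moreover, $h=0$ where $\psi>0$, and $|Pg|\leq K|g|+|h|$, where $K$ corresponds to $\Omega$.
Now \eqref{Carl} gives
\[
\big(4\sqrt{c\tau}-K\big)\big\|\E^{\tau\psi}g\big\|\leq\big\|\E^{\tau\psi}h\big\|\leq\|h\| .
\]
Since $K$ and $h$ do not depend on $\tau$, we obtain
\[
\int_{\{\psi>0\}}|g|^2\,dx\,dt\leq\big\|\E^{\tau\psi}g\big\|^2\to0 \qquad (\tau\to\infty).
\]
Therefore $w(x,t)=0$ whenever $t<T$ and $x+2<c(T-t)^2$. Every point of $\cD$ satisfies these
two inequalities for suitable $T$ and $c$.
\end{proof}

\section{Matrix NLS with quasi-analytic boundary values}\label{Quasi}

Unique continuation for Schr\"odinger equations has a long history, see, for instance,
\cite{Hua, Isa, SS, Zha}. In particular, uniqueness for the Cauchy problem with data on $x=0$
is contained in the work of Isakov \cite{Isa}, and we claim no novelty for the statement of
Proposition~\ref{PnZ}. The weights usual in that theory are curved in $x$, and the commutator
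is then a differential operator whose positivity has to be established. Here the initial
values vanish too. This is what allows a weight linear in $x$, for which the commutator is a
positive number.

Another short route to uniqueness without decay is the weighted energy estimate of
\cite[Lemma~38]{KWXZ}. It requires both $v$ and $v_x$ to be bounded, whereas no bound on $v_x$
is assumed in \cite{Sa16}.

We work in the class of functions introduced in \cite[Notation~3.1]{Sa16}.

\begin{Notation}\label{Nn}
An $m_1\times m_2$ matrix function $v$ belongs to $C_\ve(\cD)$ if it is continuously
differentiable on $\cD$, the derivative $v_{xx}$ exists on $\cD$, and for every $k$ the
derivatives $\p_x^\ell v$ $(0\leq \ell\leq k)$ exist and are continuous on some square
$[0,\ve_k]^2\subset\cD$, where $\ve_k>0$ may depend on $v$.
\end{Notation}

A solution $v\in C_\ve(\cD)$ of \eqref{NLS} is regular on $\cD$, because
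$v_{xx}=2vv^*v-2\I v_t$. The difference $w=v-\wt v$ of two solutions satisfies
\begin{equation}\label{diff}
Pw=2\big(wv^*v+\wt v\,w^*v+\wt v\,\wt v^{\,*}w\big)=:f .
\end{equation}

\begin{Proposition}\label{PnFlat}
Let $v,\wt v\in C_\ve(\cD)$ be solutions of \eqref{NLS} with $v(x,0)=\wt v(x,0)$ for
$x\geq 0$, and let $w=v-\wt v$. Then, for all integers $n,k\geq0$,
\begin{equation}\label{flat}
\big(\p_x^kw\big)(0,t)=O(t^n) \qquad (t\to+0).
\end{equation}
\end{Proposition}

\begin{proof}
We use induction on $n$, for all $k$ at once. The case $n=0$ holds by continuity. Assume
\eqref{flat} for some $n$ and all $k$. Since $w(x,0)=0$, equation \eqref{diff} gives
\[
2\I\,w(x,t)=\int_0^t\big(f-w_{xx}\big)(x,s)\,ds .
\]
Given $k$, take a square at the corner on which $v$ and $\wt v$ have $k+2$ continuous
derivatives in $x$. On this square, differentiate $k$ times in $x$ under the integral sign and
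put $x=0$. By the Leibniz rule, each term of the resulting integrand contains a factor
$(\p_x^\ell w)(0,s)$ or its adjoint, with $\ell\leq k+2$, and its other factors are bounded.
So the integrand is $O(s^n)$, and the integral is $O(t^{n+1})$.
\end{proof}

For positive numbers $M_k$ $(k\geq0)$, let $C(\{M_k\})$ be the set of functions
$\phi\in C^\infty[0,a)$ such that $|\phi^{(k)}(t)|\leq b^{k+1}M_k$ for all $k$ and $t$, with
some $b=b(\phi)\geq 0$. This set is closed under subtraction, since
$b_1^{k+1}+b_2^{k+1}\leq(b_1+b_2)^{k+1}$. It is called \emph{quasi-analytic} if it contains no
nonzero function whose derivatives of all orders $k\geq 0$ vanish at some point.

As in \cite{Sa16}, a quasi-analytic class is fixed for each entry of $v(0,t)$ and for each
entry of $v_x(0,t)$; different entries may have different classes. We denote the two resulting
sets of matrix functions by $C([0,a);M)$ and $C([0,a);M^+)$. The main result is the following
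form of \cite[Theorem~3.5]{Sa16}, in which \eqref{bound} is not required.

\begin{Theorem}\label{TmNLS}
Let $C([0,a);M)$ and $C([0,a);M^+)$ be quasi-analytic classes. For a given initial condition
$v(x,0)$, $x\geq 0$, the dNLS equation \eqref{NLS} has at most one solution $v\in C_\ve(\cD)$
such that
\[
v(0,\cdot)\in C([0,a);M), \qquad v_x(0,\cdot)\in C([0,a);M^+).
\]
\end{Theorem}

\begin{proof}
Let $w=v-\wt v$ be the difference of two such solutions. Each entry of $w(0,t)$ and of
$w_x(0,t)$ lies in a quasi-analytic class. By Proposition~\ref{PnFlat} and Taylor's formula,
all its derivatives vanish at $t=0$, so it is identically zero. Thus \eqref{zero} holds. On a
compact subset of $\cD$ we have $|v|,|\wt v|\leq R$ for some $R$, and \eqref{diff} yields
\eqref{ineq} with $K=6R^2$. By Proposition~\ref{PnZ}, $w\equiv0$.
\end{proof}

\begin{Remark}
Neither the integrability of \eqref{NLS} nor the sign of the nonlinearity was used. The term
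$2vv^*v$ may be replaced by $F(v)$, where $F$ is any $C^\infty$ map of the real linear space of
$m_1\times m_2$ matrices into itself. Indeed, \eqref{diff} then becomes $Pw=Bw$ with the
real-linear operator $B=\int_0^1F'(\wt v+\theta w)\,d\theta$, which is continuous on $\cD$ and
is as smooth in $x$ as $v$ and $\wt v$ are. Nothing else about $f$ enters the proofs. In
particular, Theorem~\ref{TmNLS} holds for the focusing equation.
\end{Remark}

\begin{Remark}
Apart from the uniqueness theorems, \cite{Sa16} contains formulas for the evolution of Weyl
functions and a scheme for reconstructing the solution. Our argument concerns uniqueness and
does not replace those constructions.
\end{Remark}

\section{The $N$-wave equation on a semi-strip}\label{Wave}

In \cite[Theorem~4.2]{Sa16}, uniqueness for \eqref{NW} is proved for bounded, self-adjoint,
continuously differentiable solutions, under \eqref{order} with $d_m,\wh d_m>0$ and under two
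conditions on the Weyl function of the initial potential. We keep only \eqref{order} and
continuous differentiability. The proof is the standard domain of dependence argument for
semilinear hyperbolic systems (see, e.g., \cite[Chapter~V]{CH}).

Note that the diagonal of $\vr$ does not enter \eqref{NW} and may be changed freely. Uniqueness,
in \cite{Sa16} as well as here, therefore refers to the off-diagonal entries, that is, to the
potential $[D,\vr]$. Equivalently, it refers to $\vr$ once its diagonal is normalized.

\begin{Theorem}\label{TmNW}
Let \eqref{order} hold, and let $\vr$ and $\wt\vr$ be continuously differentiable solutions of
\eqref{NW} on $\cD$ with $\vr(x,0)=\wt\vr(x,0)$ for $x\geq0$. Then $\vr_{jk}=\wt\vr_{jk}$ on
$\cD$ for all $j\neq k$.
\end{Theorem}

\begin{proof}
For $j\neq k$, the $(j,k)$ entry of \eqref{NW}, divided by $d_j-d_k$, reads
\[
(\p_t-c_{jk}\p_x)\vr_{jk}=Q_{jk}(\vr), \qquad c_{jk}=\frac{\wh d_j-\wh d_k}{d_j-d_k}>0,
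\]
where $Q_{jk}$ is a quadratic polynomial in the off-diagonal entries of $\vr$. Put
$\omega=\vr-\wt\vr$ and $c=\max c_{jk}$. Fix $T\in(0,a)$ and $L>0$, and consider the compact
trapezoid
\[
\Delta=\{(x,t)\colon 0\leq t\leq T,\ 0\leq x\leq L+c(T-t)\}\subset\cD .
\]
If $(x,t)\in\Delta$, then $(x+c_{jk}(t-s),s)\in\Delta$ for $0\leq s\leq t$, because
$0<c_{jk}\leq c$. Integration along this segment gives
\begin{equation}\label{char}
\omega_{jk}(x,t)=\int_0^t\big(Q_{jk}(\vr)-Q_{jk}(\wt\vr)\big)\big(x+c_{jk}(t-s),s\big)\,ds .
\end{equation}
The function $\mu(t)=\max\{|\omega_{jk}(x,t)|\colon j\neq k,\ (x,t)\in\Delta\}$ is continuous
on $[0,T]$. Since $\vr$ and $\wt\vr$ are bounded on $\Delta$, formula \eqref{char} implies
$\mu(t)\leq K\int_0^t\mu(s)\,ds$ for some constant $K$. By Gronwall's inequality, $\mu\equiv0$.
As $T$ and $L$ vary, the trapezoids $\Delta$ cover $\cD$.
\end{proof}

\end{document}
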